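\documentclass[letterpaper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\V}{\mathcal V}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\am}{\mathsf a}
\newcommand{\Hh}{\widehat{\mathrm H}}
\newcommand{\Dhh}{\mathfrak D_{\mathit{h.h.}}}
\newcommand{\KE}{\mathrm{KE}}
\DeclareMathOperator{\curv}{curv}
\DeclareMathOperator{\dv}{div}

\title{A maximal class of singular metrics for the Deligne pairing\\
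and the Hermitian-holomorphic cup product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We define a class $\V$ of singular metrics on the line bundles of a projective manifold of any dimension. The cup product in Hermitian-holomorphic Deligne cohomology extends to this class and computes the Deligne pairing. The class contains the good and pre-log-log metrics along all simple normal crossing divisors, the metrics of finite energy, and metrics whose curvature is not of order zero. Our main result is that $\V$ is maximal: a metric, even one whose weight is only a distribution, can be paired continuously with those of $\V$ if and only if it belongs to $\V$. We also show that a largest class exists only on curves.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Preliminaries and statement of the results}

Let $X$ be a connected projective manifold of dimension $n$, and let $L_0,\dots,L_n$ be line bundles on $X$. Their Deligne pairing is a complex line, spanned by symbols $\langle s_0,\dots,s_n\rangle$ of rational sections. Smooth hermitian metrics on the $L_i$ give it a norm \cite{De,El}. On a curve this norm is a cup product in Hermitian-holomorphic Deligne cohomology \cite{Br,A0}. Aldrovandi \cite[Thm.~5.2]{A} proved that it remains one for metrics that are good, in Mumford's sense, along a finite set.

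The norm itself has been extended in several ways. On curves, K\"uhn \cite{Ku} treated logarithmic singularities, and Bost \cite{Bo} treated weights in the Sobolev space $W^{1,2}$. In any dimension, Burgos, Kramer and K\"uhn \cite{BKK} treated pre-log-log metrics along a fixed normal crossing divisor. Berman and Freixas \cite{BF} and Reboulet \cite{Re} treated semipositive metrics of finite energy on ample bundles, and quotients of these are covered by multilinearity.

We ask where the process of extension stops. Write a singular metric as $h^0e^{-u}$, with $h^0$ smooth. In Definition~\ref{def:V} we introduce a Banach space $\V$ of weights $u$, described by the rate at which $u$ can be approximated by differences of finite energy potentials. It depends only on $X$. We prove the following.

\begin{enumerate}
\item The space $\V$ contains the weights of finite energy, the good and pre-log-log weights along every simple normal crossing divisor, and the H\"older spaces $C^\beta$ for $\beta>2n/(n+1)$ (Proposition~\ref{prop:ex}). Thus the curvature need not be a current of order zero.
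\item The cup product of hermitian line bundles and the norm on the Deligne pairing both extend continuously to $\V$, and
\[
\int_X[\bar L_0,s_0]\cup\dots\cup[\bar L_n,s_n]=-\log\norm{\langle s_0,\dots,s_n\rangle}^2
\]
(Theorem~\ref{thm:cup}). For good metrics on a curve this is Aldrovandi's theorem.
\item No further metric can be added. If $u$ is any distribution, and pairing with $h^0e^{-u}$ is continuous for the topology of $\V$ on the other $n$ metrics, then $u\in\V$ (Theorem~\ref{thm:max} and Corollary~\ref{cor:max}).
\item For $n=1$ we have $\V=W^{1,2}$, and this is the largest Banach space of weights to which the pairing extends by density. For $n\ge2$ there is no largest such space (Theorem~\ref{thm:largest}). So ``maximal'' cannot be replaced by ``largest''.
\end{enumerate}

The third statement is the main result. Its proof has two principal ingredients. A double obstacle problem produces, at each scale, an approximation of $u$ together with a closed positive current that detects the error. Zero divisors of sections of high degree then allow us to replace this current by a product of curvatures of very small weights.

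The idea that a determinant of second derivatives has an optimal domain of fractional order is due, for the real Hessian, to Baer and Jerison \cite{BJ}. Their optimality is within the scale of Besov spaces. Our use of cohomology with supports follows Burgos \cite{Bu}. Like finite energy, membership in $\V$ is defined globally, so we extend the product on cohomology classes and do not construct a new sheaf complex. Our line bundles always live on $X$. The theory of adelic line bundles on open varieties (see \cite{CG} and its references) enlarges the geometric data as well, and is not considered here.

\subsection{Organization}

Section~\ref{sec:sing} defines $\V$, solves the obstacle problem, and gives examples. Section~\ref{sec:cup} extends the cup product, and section~\ref{sec:del} identifies it with the Deligne pairing. Maximality is proved in section~\ref{sec:max}. Section~\ref{sec:ke} records the resulting form of the variational principle for hyperbolic and K\"ahler--Einstein metrics.

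\subsection{Conventions and notations}

We set $N=n+1$ and $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$. Functions, forms and distributions are real unless stated otherwise. A metric $h$ is a squared norm, so $c_1(he^{-u})=c_1(h)+dd^cu$.

Fix an ample bundle $A$ with a smooth metric of positive curvature. Let $\omega=c_A\,c_1(\bar A)$, with $c_A>0$ chosen so that $\int_X\omega^n=1$. Means and $L^1$ norms refer to $\omega^n$. We write $\omega_\phi=\omega+dd^c\phi$. The letter $C$ denotes a constant that may change from line to line. Except in explicit examples, it depends only on $(X,\omega)$ and on its subscripts.

\section{Singular hermitian structures}\label{sec:sing}

\subsection{Reminder on potentials of finite energy}

We use the Bedford--Taylor calculus of bounded $\omega$-plurisubharmonic ($\omega$-psh) functions. In particular, let $T$ be a sum of products of $n-1$ currents $\omega_\tau$, with $\tau$ continuous and $\omega$-psh. Then
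\[
(f,g)_T=-\int f\,dd^cg\wedge T=\int df\wedge d^cg\wedge T
\]
is symmetric and positive semidefinite on the linear span of the continuous $\omega$-psh functions. We also need the following standard facts \cite{GZ,BBGZ}.

\begin{enumerate}
\item[(P1)] Every $\omega$-psh function $\phi$ is a decreasing limit of smooth ones, and $\sup\phi\le\int\phi\,\omega^n+C_0$.
\item[(P2)] The energy $E$ is defined on bounded $\omega$-psh functions by $E(0)=0$ and
\[
E(\psi)-E(\phi)=\frac1N\sum_{i=0}^n\int(\psi-\phi)\,\omega_\phi^i\wedge\omega_\psi^{n-i}.
\]
It satisfies $\int\phi\,\omega_\phi^n\le E(\phi)\le\int\phi\,\omega^n$. Extended by decreasing limits, it is increasing, concave, and upper semicontinuous in $L^1$. One says that $\phi$ has finite energy if $E(\phi)>-\infty$.
\item[(P3)] For continuous $f$, the largest $\omega$-psh function $P(f)\le f$ is continuous, and $\omega_{P(f)}^n$ is carried by $\{P(f)=f\}$. The operator $P$ is $1$-Lipschitz for the supremum norm.
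\end{enumerate}

For $R\ge1$ put
\[
\K_R=\{\phi\ \omega\text{-psh}:\ \phi\le0,\ E(\phi)\ge-R\},\qquad \K=\K_1 .
\]
These sets are convex and compact in $L^1$, and $\K_R\subset R\K$ by concavity. For $\phi_0\in\K_R$ and bounded $\phi_1,\dots,\phi_n\in\K_R$ we have
\begin{equation}\label{eq:mixed}
\int\abs{\phi_0}\,\omega_{\phi_1}\wedge\dots\wedge\omega_{\phi_n}\le N^{N+1}R.
\end{equation}
Indeed, we may truncate $\phi_0$. If $\psi$ is the average of the $\phi_i$, then $\abs{\phi_0}\le N\abs\psi$, $\omega_{\phi_i}\le N\omega_\psi$, and $\int\abs\psi\,\omega_\psi^n\le NR$.

\subsection{The space $\V$}

Consider the convex symmetric subsets of $L^1$
\[
\F_1=\K-\K,\qquad \B_1=\{u:\ \abs u\le\abs\rho\text{ a.e. for some }\rho\in\K\}.
\]
Both are weakly compact: $\B_1$ is the image under multiplication of the product of $\K$ with the weak-$*$ compact unit ball of $L^\infty$. They are therefore the closed unit balls of Banach spaces $\F\subset\B\subset L^1$. We have
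\[
\norm u_{L^1}\le\norm u_\B\le2\norm u_\F,\qquad \norm u_\B\le\norm u_\infty,\qquad\norm u_\F\le C\norm u_{C^2}.
\]
For $0<\eps\le1$ let
\[
K(\eps,u)=\inf_{w\in\F}\bigl(\norm{u-w}_\B+\eps\norm w_\F\bigr),\qquad
J(\eps,u)=\max\bigl(\norm u_\F,\ \eps^{-1}\norm u_\B\bigr).
\]

\begin{definition}\label{def:V}
Put $\eps_j=2^{-Nj}$. The space $\V$ consists of the $u\in\B$ for which
\[
\norm u_\V=\Bigl(\sum_{j\ge0}\bigl(2^{nj}K(\eps_j,u)\bigr)^N\Bigr)^{1/N}<\infty .
\]
A \emph{$\V$-metric} is a metric $h^0e^{-u}$ with $h^0$ smooth and $u\in\V$.
\end{definition}

Thus $\V$ is the real interpolation space $(\B,\F)_{n/N,N}$. It is a Banach space in which $\F$ is dense \cite[Thm.~3.4.2]{BL}. The definition gives
\begin{equation}\label{eq:interp}
\norm u_\B\le2\norm u_\V,\qquad K(\eps,u)\le C\eps^{n/N}\norm u_\V,\qquad
\norm u_\V\le C\norm u_\F^{n/N}\norm u_\B^{1/N}.
\end{equation}

Up to equivalence of norms, the three spaces do not depend on $\omega$. To see this, let $t^{-1}\omega\le\omega'\le t\omega$, and let $\phi$ be a bounded element of the set $\K$ formed with $\omega'$. Then $0\le\omega_{\phi/t}\le t\omega'+\omega'_\phi$, so $E(\phi/t)$ is bounded below by (P2), uniformly in $\phi$. Unbounded $\phi$ are handled by truncation.

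\subsection{A double obstacle problem}

Put $R_0=1+2C_0$.

\begin{lemma}\label{lem:obs}
Let $u\ne0$ be smooth with mean zero, and let $0<\eps\le1$. There are a number $b>0$, continuous functions $\alpha,\beta\in\K_{R_0}$, and a decomposition $u=f+r$ such that
\[
f=b\,\eps^{-1/2}(\alpha-\beta+c),\qquad \abs r\le b\,\eps^{1/2}\abs{\alpha+\beta},\qquad (f,r)_T=b^2 .
\]
Here $c$ is a constant with $\abs c\le4R_0$, and $T=\sum_{i=0}^{n-1}\omega_\alpha^i\wedge\omega_\beta^{n-1-i}$. In particular $\norm f_\F\le Cb\,\eps^{-1/2}$ and $\norm r_\B\le Cb\,\eps^{1/2}$.
\end{lemma}

\begin{proof}
For $\lambda\ge0$ consider the system
\[
\phi=P\Bigl(\frac{\psi+\lambda u}{1+\eps}\Bigr),\qquad \psi=P\Bigl(\frac{\phi-\lambda u}{1+\eps}\Bigr).
\]
By the contraction principle it has a unique continuous solution. The solution depends continuously on $\lambda$ in the supremum norm, and vanishes for $\lambda=0$. Put $g=\lambda u-\phi+\psi$. By (P3),
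\begin{equation}\label{eq:contact}
\eps\phi\le g\le-\eps\psi,
\end{equation}
with equality on the left $\omega_\phi^n$-a.e.\ and on the right $\omega_\psi^n$-a.e. Set
\[
e(\lambda)=-\int\phi\,\omega_\phi^n-\int\psi\,\omega_\psi^n,\qquad T=\sum_{i=0}^{n-1}\omega_\phi^i\wedge\omega_\psi^{n-1-i}.
\]
Then $e$ is continuous, $e(0)=0$, and
\begin{equation}\label{eq:e}
\eps\,e(\lambda)=\int g\,(\omega_\psi^n-\omega_\phi^n)=(\phi-\psi,g)_T .
\end{equation}

Suppose that $e(\lambda)\le1$. Choose the constant $m$ so that $\phi-m$ and $\psi+m$ have the same mean. This mean is nonpositive, because $\phi+\psi\le0$ by \eqref{eq:contact}. Hence $\alpha=\phi-m-C_0$ and $\beta=\psi+m-C_0$ are nonpositive. Moreover
\[
\int\abs\alpha\,\omega_\alpha^n+\int\abs\beta\,\omega_\beta^n=e(\lambda)+2C_0\le R_0,
\]
so $\alpha,\beta\in\K_{R_0}$. With $c=(2+\eps)m$ we have
\[
\lambda u=(\alpha-\beta+c)+(g-\eps m),\qquad \eps\alpha\le g-\eps m\le-\eps\beta .
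\]
Taking means gives $\abs c\le4R_0$, and then $\lambda\norm u_{L^1}\le8R_0$.

It follows that $e(\lambda)>1$ for large $\lambda$, so $e(\lambda)=1$ for some $\lambda>0$. For this $\lambda$ take $f=(\alpha-\beta+c)/\lambda$, $r=(g-\eps m)/\lambda$ and $b=\eps^{1/2}/\lambda$. Equation \eqref{eq:e} becomes $(f,r)_T=b^2$.
\end{proof}

A first consequence is the density of smooth functions. The induction in the next proof is the familiar Cauchy--Schwarz argument of B\l ocki, as used in \cite{BBGZ}. Write $I(\phi,\psi)=\int(\phi-\psi)(\omega_\psi^n-\omega_\phi^n)$.

\begin{lemma}\label{lem:approx}
\begin{enumerate}
\item[(a)] Let $\phi,\psi\in\K_R$ be smooth, and let $g$ be $\phi-\psi$ minus its mean. Then $\norm g_\B\le C_R\,I(\phi,\psi)^{2^{-n}}$.
\item[(b)] If smooth $\omega$-psh functions $\phi_k$ decrease to $\phi$ of finite energy, then $\phi_k\to\phi$ in $\V$.
\item[(c)] Every $w\in\F$ is the limit in $\V$ of functions $2\norm w_\F(\phi_k-\psi_k)$, with $\phi_k,\psi_k\in\K$ smooth. In particular, smooth functions are dense in $\V$.
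\end{enumerate}
\end{lemma}

\begin{proof}
(a) We may assume $g\neq0$. Apply Lemma~\ref{lem:obs} to $g$ with $\eps=1$. Then $\norm g_\B\le Cb$ and $4b^2=4(f,r)_T\le(g,g)_T$. Put $\rho=(\alpha+\beta)/2$, $\chi=(\phi+\psi)/2$, and
\[
D_k=\int dg\wedge d^cg\wedge\omega_\rho^k\wedge\omega_\chi^{n-1-k}.
\]
Then $(g,g)_T\le2^{n-1}D_{n-1}$ and $D_0\le I(\phi,\psi)$. Also $D_k\le C_R$ by \eqref{eq:mixed}. For $k\le n-2$, Stokes' theorem gives
\[
\abs{D_{k+1}-D_k}=\Bigl|\int dg\wedge d^c(\rho-\chi)\wedge(\omega_\phi-\omega_\psi)\wedge\omega_\rho^k\wedge\omega_\chi^{n-2-k}\Bigr|.
\]
Since $\omega_\phi,\omega_\psi\le2\omega_\chi$, Cauchy--Schwarz and \eqref{eq:mixed} bound this by $C_RD_k^{1/2}$. So $D_{k+1}\le C_RD_k^{1/2}$, and (a) follows.

(b) After subtracting a constant, all $\phi_k$ lie in one $\K_R$. For $l\ge k$ we have $I(\phi_k,\phi_l)\le N(E(\phi_k)-E(\phi_l))$, which tends to zero. By (a) the sequence is Cauchy in $\B$. It is bounded in $\F$, so it is Cauchy in $\V$ by \eqref{eq:interp}.

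(c) Write $w=\norm w_\F(\phi-\psi)$ with $\phi,\psi\in\K$. Apply (b) to $(\phi-1)/2$ and $(\psi-1)/2$, whose decreasing smooth approximations eventually lie in $\K$.
\end{proof}

\subsection{Finite energy, pre-log-log and H\"older metrics}\label{sec:examples}

Let $D=D_1+\dots+D_m$ be a simple normal crossing divisor, and $U=X\setminus D$. Let $y_i=-\log\norm{t_i}^2$, where $t_i$ is the canonical section of $\mathscr O(D_i)$. Scale the smooth metrics on these bundles so that the $y_i$ are large, and put $\ell=\sum\log y_i$. Then $-\ell$ is $\omega$-psh, and $\omega_P=\omega-dd^c\ell$ is a metric of Poincar\'e type on $U$. The forms $d\ell$ and $dd^c\ell$ are bounded with respect to $\omega_P$.

A smooth function $u$ on $U$ is \emph{pre-log-log} if, for some $\kappa$,
\begin{equation}\label{eq:pll}
\abs u+\abs{du}_{\omega_P}+\abs{dd^cu}_{\omega_P}\le C\ell^\kappa .
\end{equation}
The weight of a good metric is pre-log-log \cite[Prop.~3.11]{A}.

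\begin{proposition}\label{prop:ex}
\begin{enumerate}
\item[(a)] For an $\omega$-psh function, it is equivalent to have finite energy, to lie in $\V$, and to lie in $\B$. Thus the semipositive $\V$-metrics on an ample bundle are those of finite energy.
\item[(b)] A pre-log-log function $u$ lies in $\V$. It is the limit, in $\V$ and pointwise on $U$ with all derivatives, of smooth functions on $X$ that satisfy \eqref{eq:pll} uniformly.
\item[(c)] $C^\beta(X)\subset\V$ for $\beta>2n/N$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Functions of finite energy lie in $\F\subset\V\subset\B$. Conversely, let $\phi\le0$ be $\omega$-psh with $\phi\ge t\rho$, where $\rho\in\K$ and $t\ge1$. The truncations $\phi_k=\max(\phi,-k)$ satisfy $\phi_k/t\in\K$ and $\omega_{\phi_k}\le t\,\omega_{\phi_k/t}$. Hence $E(\phi_k)\ge-Nt^N$. The last assertion follows because $\V$ does not depend on $\omega$.

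(b) The $\omega$-psh function $-y_i^{1/4}$ has finite energy. Indeed, let $\phi$ be a smooth convex truncation of it, as a function of $y_i$. Then $\omega_\phi$ is the sum of a form between $\omega/2$ and $2\omega$ and a semipositive form of rank at most one. So $\omega_\phi^n\le C\omega_\phi\wedge\omega^{n-1}$. The integral $\int\abs\phi\,\omega_\phi\wedge\omega^{n-1}$ is uniformly bounded, by Stokes' theorem and because $y_i^{1/4}\in W^{1,2}$. By (a), $-\ell$ also has finite energy.

Let $\chi$ be smooth, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. The functions $w_k=\chi(\ell-k)u$ are smooth on $X$ and satisfy \eqref{eq:pll} uniformly. The difference $g_k=w_{k+1}-w_k$ is supported in $\{k\le\ell\le k+2\}$. Hence $g_k/(Ck^\kappa)-\ell$ is $\omega$-psh and within $1$ of $-\ell$, which gives $\norm{g_k}_\F\le Ck^\kappa$. At each point of the support some $y_i$ is at least $e^{k/m}$, so $\norm{g_k}_\B\le Ck^\kappa e^{-k/(4m)}$. By \eqref{eq:interp}, $\sum\norm{g_k}_\V<\infty$.

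(c) We may assume $\beta<2$. Mollification at scale $\delta$ gives $w$ with $\norm{u-w}_\infty\le C\delta^\beta$ and $\norm w_{C^2}\le C\delta^{\beta-2}$. Taking $\delta^2=\eps$ gives $K(\eps,u)\le C\eps^{\beta/2}$.
\end{proof}

\section{Cup product of hermitian line bundles}\label{sec:cup}

\subsection{Smooth metrics and supports}

For $p\ge1$, the Hermitian-holomorphic Deligne complex of \cite[\S2]{A} is
\[
\Dhh(p)=\operatorname{Cone}\bigl(\mathbf Z(p)_{\mathcal D}\longrightarrow\sigma^{<2p}\mathfrak D(\mathscr A_X,p)\bigr)[-1].
\]
Its sections are pairs $(x,w)$. We call $x$ the holomorphic part; it belongs to the Deligne complex $\mathbf Z(p)_{\mathcal D}$, which lives in degrees at most $p$. The pairs $(0,w)$ form a subcomplex of fine sheaves. Its top term, in degree $2p$, consists of the elements
\[
\am(g)=\bigl(0,\tfrac12(2\pi\sqrt{-1})^{p-1}g\bigr),\qquad g\text{ a real }(p-1,p-1)\text{-form}.
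\]
The hypercohomology of this subcomplex in degree $2p$ is the space $\widetilde A^{p-1,p-1}$ of such forms modulo $\operatorname{im}\partial+\operatorname{im}\bar\partial$.

We use the following part of \cite[Thm.~2.6]{A}. There is a map of complexes
\[
\cup:\Dhh(p)\otimes\Dhh(q)\longrightarrow\Dhh(p+q)
\]
such that the holomorphic part of a product is the product of the holomorphic parts, and $\am(g)\cup\am(g')=\am(g\wedge dd^cg')$.

To obtain a number from a product, we have to remember the rational sections. For closed $Z\subset X$, consider the global sections of the multiplicative Godement resolution of $\Dhh(p)$ whose holomorphic part is supported in $Z$. Let $\Hh^{2p}_Z(X;p)$ be the cohomology of this complex in degree $2p$. Then $\Hh^{2p}_\varnothing(X;p)=\widetilde A^{p-1,p-1}$, while $Z=X$ gives the groups of \cite{A}. We have products
\[
\Hh^{2p}_Z(X;p)\otimes\Hh^{2q}_{Z'}(X;q)\longrightarrow\Hh^{2p+2q}_{Z\cap Z'}(X;p+q),
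\]
compatible with enlarging the supports. Once its support is forgotten, a class $\xi$ is locally of the form $\am(g')$. The forms $dd^cg'$ glue to a closed form $\curv\xi$, and $\curv$ is multiplicative.

\begin{lemma}\label{lem:module}
In $\Hh_\varnothing$ one has $\xi\cup\am(g)=\am(g)\cup\xi=\am(g\wedge\curv\xi)$.
\end{lemma}

\begin{proof}
By a partition of unity, we may assume that $g$ has compact support in an open set on which $\xi=\am(g')$. Both products can then be computed in the compactly supported cohomology of that set. They are $\am(g'\wedge dd^cg)$ and $\am(g\wedge dd^cg')$. These agree modulo $\partial$ and $\bar\partial$ of compactly supported forms.
\end{proof}

The complex $\Dhh(1)$ is quasi-isomorphic to $\mathscr O_X^\times\xrightarrow{\log\abs{\cdot}}\mathscr C^\infty_X$, placed in degrees $1$ and $2$. Hence $\Hh^2_Z(X;1)$ classifies smooth hermitian line bundles $\bar L$ with a holomorphic trivialization $s$ on $X\setminus Z$. Denote the class by $[\bar L,s]$. Its curvature is $c_1(\bar L)$, and multiplying the metric by $e^{-u}$ adds $\am(u)$. If $\norm s=1$ outside $Z$, the class is represented by a cocycle that is entirely supported in $Z$.

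Let $\bar L^0_0,\dots,\bar L^0_k$, $k\le n$, be smooth hermitian bundles with curvatures $\theta_i$. Let $s_i$ be a rational section of $L_i$, and $Z_i$ the support of its divisor. Let $\bar L_i$ be obtained by multiplying the metric of $\bar L_i^0$ by $e^{-u_i}$. If the $u_i$ are smooth, changing one metric at a time in Lemma~\ref{lem:module} gives
\begin{gather}
[\bar L_0,s_0]\cup\dots\cup[\bar L_k,s_k]=[\bar L^0_0,s_0]\cup\dots\cup[\bar L^0_k,s_k]+\am(G),\label{eq:prod}\\
G=\sum_{i=0}^ku_i\bigwedge_{j<i}(\theta_j+dd^cu_j)\wedge\bigwedge_{j>i}\theta_j .\label{eq:G}
\end{gather}

\subsection{Product for $\V$-metrics}

For a closed smooth $(n-k,n-k)$-form $\Theta$ and smooth functions $u_i$, put
\[
\Lambda_\Theta(u_0,\dots,u_k)=\int u_0\,dd^cu_1\wedge\dots\wedge dd^cu_k\wedge\Theta .
\]
This form is symmetric. It makes sense when one argument is a distribution.

\begin{proposition}\label{prop:ext}
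For smooth $u_i$ we have
\begin{equation}\label{eq:basic}
\abs{\Lambda_\Theta(u_0,\dots,u_k)}\le C\norm\Theta_\infty\norm{u_0}_\B\prod_{i\ge1}\norm{u_i}_\F .
\end{equation}
The form $\Lambda_\Theta$ has a unique continuous extension to $\V^{k+1}$, of norm at most $C\norm\Theta_\infty$.
\end{proposition}

\begin{proof}
The form is continuous in each argument separately for the $L^1$ topology. By Lemma~\ref{lem:approx}(c), applied to one argument at a time, it suffices to bound $\Lambda_\Theta$ when $u_1,\dots,u_k$ are differences of smooth elements of $\K$. Then \eqref{eq:basic} follows from \eqref{eq:mixed}.

Let $a_{ij}=2^{nj}K(\eps_j,u_i)$. By Lemma~\ref{lem:approx}(c) there are smooth $w_{ij}$ with
\[
\norm{u_i-w_{ij}}_\B+\eps_j\norm{w_{ij}}_\F\le3K(\eps_j,u_i).
\]
Put $\Lambda_j=\Lambda_\Theta(w_{0j},\dots,w_{kj})$. As $j\to\infty$, $w_{ij}\to u_i$ in $\B$ and $\norm{w_{ij}}_\F\le3\norm{u_i}_\F$. So $\Lambda_j\to\Lambda_\Theta(u_0,\dots,u_k)$. We also have
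\[
\norm{w_{i,j+1}-w_{ij}}_\B\le C2^{-nj}a_{ij},\qquad\norm{w_{ij}}_\F+\norm{w_{i,j+1}}_\F\le C2^ja_{ij}.
\]
Symmetry and \eqref{eq:basic} give
\[
\abs{\Lambda_0}\le C\norm\Theta_\infty\prod_ia_{i0},\qquad
\abs{\Lambda_{j+1}-\Lambda_j}\le C\norm\Theta_\infty2^{(k-n)j}\prod_ia_{ij}.
\]
Sum over $j$, using H\"older's inequality if $k=n$. The result is at most $C\norm\Theta_\infty\prod\norm{u_i}_\V$, and we conclude by density.
\end{proof}

Replace forms by currents in $\Dhh(p)$, and denote the resulting groups by $\Hh^{2p}_Z(X;p)'$. By Hahn--Banach and the duality between Aeppli and Bott--Chern cohomology, $(k,k)$-currents modulo $\operatorname{im}\partial+\operatorname{im}\bar\partial$ form the dual of the space of closed smooth $(n-k,n-k)$-forms.

Now $\int G\wedge\Theta$ is a sum of multilinear forms of the type just considered. So the class of $G$ in this dual has a unique weakly continuous extension to $u_i\in\V$.

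\begin{definition}\label{def:prod}
For $\V$-metrics, the cup product is the element of $\Hh^{2k+2}_{Z_0\cap\dots\cap Z_k}(X;k+1)'$ given by \eqref{eq:prod}, with the class of $G$ extended by continuity.
\end{definition}

The product does not depend on the reference metrics. The identity comparing the forms $G$ for two choices holds for smooth $u_i$ by Stokes' theorem, and it persists by density.

\begin{remark}\label{rem:pll}
For pre-log-log metrics along $D$, a product is defined in \cite[\S3]{A} by a complex of sheaves. The proof of Lemma~\ref{lem:module} applies to that complex. So its product also satisfies \eqref{eq:prod}, with $G$ computed pointwise on $U$. Since $\ell^\kappa\omega_P^n$ is integrable for every $\kappa$, Proposition~\ref{prop:ex}(b) and dominated convergence show that it maps to the product of Definition~\ref{def:prod}.
\end{remark}

\section{Deligne pairing}\label{sec:del}

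\subsection{Reminder on the norm}

Let $s_0,\dots,s_n$ be rational sections whose divisors meet properly, so that $Z_0\cap\dots\cap Z_n=\varnothing$. Put $Y_0=X$ and $Y_i=\dv s_0\cdots\dv s_{i-1}$. For smooth metrics the norm is given by
\begin{equation}\label{eq:deligne}
\log\norm{\langle s_0,\dots,s_n\rangle}^2=\sum_{i=0}^n\int_{Y_i}\log\norm{s_i}^2\bigwedge_{j>i}c_1(\bar L_j).
\end{equation}
Multiplying the metric of $L_i$ by $e^{-u}$ subtracts $\int u\bigwedge_{j\ne i}c_1(\bar L_j)$ \cite{De,El}. Hence, with $G$ as in \eqref{eq:G} for $k=n$,
\begin{equation}\label{eq:change}
-\log\norm{\langle s_0,\dots,s_n\rangle}^2=-\log\norm{\langle s_0,\dots,s_n\rangle}_0^2+\int_XG,
\end{equation}
where the subscript $0$ indicates the reference metrics.

\subsection{Pairing for $\V$-metrics}

The product of the $n+1$ classes $[\bar L_i,s_i]$ has empty support. It is therefore $\am(g)$ for a current $g$ of top degree, defined up to exact currents. By its integral we mean $\int_Xg$.

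\begin{theorem}\label{thm:cup}
The norm on the Deligne pairing has a unique continuous extension from smooth metrics to $\V$-metrics, and for all $\V$-metrics
\begin{equation}\label{eq:main}
\int_X[\bar L_0,s_0]\cup\dots\cup[\bar L_n,s_n]=-\log\norm{\langle s_0,\dots,s_n\rangle}^2 .
\end{equation}
For metrics of finite energy, the extended norm is the limit along decreasing smooth approximations of the weights, as in \cite{BF,Re}. For pre-log-log metrics it is obtained by integrating $G$ over $U$ in \eqref{eq:change}. For good metrics on a curve it is the norm of \cite[Def.~5.1]{A}.
\end{theorem}

\begin{proof}
Formula \eqref{eq:change} and Proposition~\ref{prop:ext} give the extension. By \eqref{eq:prod} and \eqref{eq:change}, the difference of the two sides of \eqref{eq:main} does not depend on the metrics. It suffices to check one choice.

Choose closed neighborhoods $Q_i$ of $Z_i$ with empty intersection, and smooth metrics with $\norm{s_i}=1$ outside $Q_i$. Every term of \eqref{eq:deligne} is then supported in $\bigcap Q_i$, so it vanishes. The image of $[\bar L_i,s_i]$ in $\Hh^2_{Q_i}(X;1)$ is represented by a cocycle supported in $Q_i$, so the cup product vanishes too. This proves \eqref{eq:main}.

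The assertion on finite energy is Lemma~\ref{lem:approx}(b). The assertion on pre-log-log metrics follows as in Remark~\ref{rem:pll}. The same dominated convergence applies to Gabber's integral formula for the norm, whose integral over $U$ is the definition used in \cite{A}.
\end{proof}

\section{Maximality}\label{sec:max}

\subsection{Statement}

For a distribution $u$ put
\[
\norm u_*=\max_{0\le k\le n}\ \sup\bigl\{\abs{\Lambda_{\omega^{n-k}}(u,v_1,\dots,v_k)}:\ v_i\text{ smooth},\ \norm{v_i}_\V\le1\bigr\}.
\]

\begin{theorem}\label{thm:max}
A distribution $u$ belongs to $\V$ if and only if $\norm u_*<\infty$. In that case
\[
C^{-1}\norm u_\V\le\norm u_*\le C\norm u_\V .
\]
\end{theorem}

Formula \eqref{eq:change} has a classical meaning when one weight is a distribution and the others are smooth. Let $Y$ be a Banach space that contains $C^\infty(X)$ and is continuously embedded in the distributions. Call $Y$ \emph{admissible} if, for all line bundles, the logarithm of this classically defined norm extends continuously to weights in $Y^{n+1}$. Call it \emph{regular} if moreover smooth functions are dense in $Y$. The space $\V$ is regular.

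\begin{corollary}\label{cor:max}
No admissible space strictly contains $\V$.
\end{corollary}

\begin{proof}
Let $Y\supset\V$ be admissible and $u\in Y$. The inclusion is continuous, by the closed graph theorem. Take $L_0,\dots,L_k$ trivial, with weights $u,v_1,\dots,v_k$, and take $\bar A$ for the other bundles. Then $\int G$ is a fixed positive multiple of $\Lambda_{\omega^{n-k}}(u,v_1,\dots,v_k)$. A continuous multilinear form is bounded, so $\norm u_*<\infty$.
\end{proof}

We prove the theorem one scale at a time. For $0<\eps\le1$ put
\[
M(\eps,u)=\sup\Bigl\{\int u\,dd^cv_1\wedge\dots\wedge dd^cv_n:\ v_i\text{ smooth},\ J(\eps,v_i)\le1\Bigr\}.
\]
The main point is that $M(\eps,u)$ controls $K(\eps,u)$.

\subsection{Positive currents from small weights}

\begin{lemma}\label{lem:osc}
Let $u$ be smooth, and let $w\in\F$ and $\tau_2,\dots,\tau_n\in\K_R$ be continuous. Then
\[
\Bigl|\int w\,dd^cu\wedge\omega_{\tau_2}\wedge\dots\wedge\omega_{\tau_n}\Bigr|\le C_R\,J(\eps,w)\,M(\eps,u).
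\]
\end{lemma}

\begin{proof}
For $n=1$ this follows from Lemma~\ref{lem:approx}(c), so let $n\ge2$. By (P1) and Dini's theorem we may assume, after increasing $R$ by one, that the $\tau_i$ are smooth with $\omega_{\tau_i}>0$. We claim that for such a $\tau$, and any smooth $(n-1,n-1)$-form $\Theta$,
\begin{equation}\label{eq:step}
\Bigl|\int w\,\omega_\tau\wedge\Theta\Bigr|\le C_R\,J(\eps,w)\sup\Bigl|\int v\,dd^cv'\wedge\Theta\Bigr|,
\end{equation}
where $v,v'$ range over smooth functions with $J(\eps,v),J(\eps,v')\le1$. Applying the claim $n-1$ times, with $v$ in the role of $w$ at the next step, replaces each $\omega_{\tau_i}$ in turn. The lemma then follows from the symmetry of $\Lambda$.

To prove the claim, normalize $J(\eps,w)=1$ and write $w=\phi-\psi$ with $\phi,\psi\in\K$. The positive and negative parts of $w$ are $\max(\phi,\psi)-\psi$ and $\max(\phi,\psi)-\phi$. Both satisfy $J(\eps,\cdot)\le1$, so we may assume $w\ge0$.

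A theorem of Shiffman and Zelditch \cite[Thm.~1.1]{SZ} says that the curvature of a positive hermitian line bundle is a weak limit of normalized zero divisors of sections of its powers. Thus there are sections $t_k$ of $A^{k}$ such that $\gamma_k=(c_A/k)\log\norm{t_k}^2$ tends to $\tau$ in $L^1$. By Hartogs' lemma we may rescale them so that also $\gamma_k\le\tau$. Define the continuous functions
\[
v_k=\max(\gamma_k-\tau,-w)=\max(\gamma_k+\phi,\tau+\psi)-(\tau+\phi).
\]
Each of the two terms on the right is twice an element of $\K_R$, and $-w\le v_k\le0$. Hence $J(\eps,v_k)\le2R$. Also $\gamma_k-\tau\le v_k\le0$, so $v_k\to0$ in $L^1$.

The currents $S_k=\omega_\tau+dd^cv_k$ have order zero and uniformly bounded mass. They therefore converge to $\omega_\tau$ against continuous test forms. On the open set $\{v_k>-w\}$ the section $t_k$ has no zeros and $v_k=\gamma_k-\tau$, so $S_k=0$ there. Consequently
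\[
v_k\,dd^cv_k=v_kS_k-v_k\omega_\tau=-wS_k-v_k\omega_\tau\longrightarrow-w\,\omega_\tau .
\]

Finally, in $\int v_k\,dd^cv_k\wedge\Theta$ replace the second $v_k$, and then the first, by the smooth approximations of Lemma~\ref{lem:approx}(c). The first replacement is legitimate because $v_k$ is continuous and $dd^c$ of the approximations has bounded mass. The approximations eventually have $J(\eps,\cdot)\le4R$. This proves \eqref{eq:step}.
\end{proof}

\subsection{Duality at one scale}

\begin{proposition}\label{prop:scale}
If $u$ is smooth with mean zero and $0<\eps\le1$, then $K(\eps,u)\le CM(\eps,u)$.
\end{proposition}

\begin{proof}
Assume $u\ne0$. Let $m$ be a positive integer, to be fixed below. For $0\le l\le m$ apply Lemma~\ref{lem:obs} at the scale $4^{-l}\eps$. We obtain $u=f_l+r_l$, together with $b_l,\alpha_l,\beta_l,T_l$. Choose $k$ for which $b=b_k$ is largest, and write $(\cdot,\cdot)$ for $(\cdot,\cdot)_{T_k}$.

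For $l\le l'$, inequality \eqref{eq:mixed} gives
\[
\abs{(f_l,r_{l'})}\le2^{l-l'}b^2\int\abs{\alpha_{l'}+\beta_{l'}}\,(\omega_{\alpha_l}+\omega_{\beta_l})\wedge T_k\le C2^{l-l'}b^2 .
\]
For $l>l'$ we use the identity
\[
(f_l,r_{l'})=(f_{l'},r_l)+(f_l-f_{l'},u).
\]
Since $f_l-f_{l'}=r_{l'}-r_l$, we have $J(\eps,f_l-f_{l'})\le C2^mb\,\eps^{-1/2}$. Lemma~\ref{lem:osc} therefore bounds the last term. For all $l,l'$ we obtain
\begin{equation}\label{eq:gram}
\abs{(f_l,r_{l'})}\le C2^{-\abs{l-l'}}b^2+C2^mb\,\eps^{-1/2}M(\eps,u),
\end{equation}
with $C$ independent of $m$.

Put $c_k=1$ and $c_l=-1/m$ for $l\ne k$. These numbers sum to zero, so $g=\sum c_lf_l$ equals $-\sum c_lr_l$. From $(g,g)\ge0$ and $(f_k,r_k)=b^2$ we get
\[
b^2\le\sum_{(l,l')\ne(k,k)}\abs{c_lc_{l'}}\,\abs{(f_l,r_{l'})}.
\]
Over these pairs, $\sum\abs{c_lc_{l'}}2^{-\abs{l-l'}}\le7/m$ and $\sum\abs{c_lc_{l'}}\le4$. By \eqref{eq:gram},
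\[
b^2\le\frac{7C}m\,b^2+4C\,2^mb\,\eps^{-1/2}M(\eps,u).
\]
Fix $m\ge14C$. Then $b\,\eps^{1/2}\le CM(\eps,u)$ with a new constant. To finish, note that
\[
K(\eps,u)\le\norm{r_0}_\B+\eps\norm{f_0}_\F\le Cb\,\eps^{1/2}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:max}}

To apply Proposition~\ref{prop:scale} to a distribution, we need some initial regularity.

\begin{lemma}\label{lem:reg}
A distribution $u$ with mean zero and $\norm u_*\le1$ lies in the closure of $C^\infty(X)$ in $\B$.
\end{lemma}

\begin{proof}
For a smooth form $\sigma$ of top degree, consider the support functions of $\B_1$ and $\F_1$:
\[
\norm\sigma_{\B^*}=\sup_{\rho\in\K}\int\abs\rho\,\abs\sigma,\qquad\norm\sigma_{\F^*}=\sup_{w\in\F_1}\int w\,\sigma .
\]
We show that, with $\gamma=2^{-n}/N$,
\begin{equation}\label{eq:dualinterp}
\Bigl|\int u\,\sigma\Bigr|\le C\norm\sigma_{\B^*}^{1-\gamma}\norm\sigma_{\F^*}^\gamma .
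\end{equation}
Subtracting $(\int\sigma)\omega^n$ from $\sigma$ leaves the left side unchanged and at most doubles the two norms. So we may assume $\int\sigma=0$ and $\norm\sigma_{\B^*}=1$.

Choose a smooth volume form $\nu_0$ with $\abs\sigma<\nu_0\le\abs\sigma+\omega^n$. Its mass is at most $2$. Let $\nu=(\nu_0+t\omega^n)/2$, with $t\in[0,2]$ chosen to give mass one, and let $\mu=\nu+\sigma/2$. Then $\mu$ and $\nu$ are positive of mass one, with $\B^*$-norm at most $3$. By Yau's theorem \cite{Y}, $\mu=\omega_\phi^n$ and $\nu=\omega_\psi^n$ for smooth $\omega$-psh functions with supremum zero.

We bound their energy by the rescaling argument of \cite{BBGZ}. Suppose $e=-E(\phi)\ge1$, and put $s=e^{-1/2}$. Since $\omega_{s\phi}\le\omega+s\omega_\phi$,
\[
-E(s\phi)\le s\int\abs\phi\,(\omega+s\omega_\phi)^n\le C_0+2^nNs^2e\le C.
\]
Thus $\norm\phi_\B\le Ce^{1/2}$, and $e\le\int\abs\phi\,\mu\le Ce^{1/2}$. The same holds for $\psi$. So $\phi,\psi\in\K_R$, with $R$ depending only on $(X,\omega)$.

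Now $I(\phi,\psi)=\frac12\int(\psi-\phi)\sigma\le R\norm\sigma_{\F^*}$. Let $g$ be $\phi-\psi$ minus its mean. Lemma~\ref{lem:approx}(a) and \eqref{eq:interp} give $\norm g_\V\le C\norm\sigma_{\F^*}^\gamma$. Expand
\[
\sigma=2\,dd^cg\wedge\sum_{i=0}^{n-1}(\omega+dd^c\phi)^i\wedge(\omega+dd^c\psi)^{n-1-i}.
\]
Since $\phi,\psi$ are bounded in $\V$ and $\norm u_*\le1$, we obtain \eqref{eq:dualinterp}.

For each $\eta>0$, Young's inequality gives $\int u\,\sigma\le\eta\norm\sigma_{\B^*}+C_\eta\norm\sigma_{\F^*}$ for all $\sigma$. The set $\eta\B_1+C_\eta\F_1$ is convex and weakly compact in the distributions. By Hahn--Banach it contains $u$. Hence $u$ is in the closure of $\F$ in $\B$, and Lemma~\ref{lem:approx}(c) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
Proposition~\ref{prop:ext} gives $\norm u_*\le C\norm u_\V$. Conversely, let $\norm u_*<\infty$. The mean of $u$ is bounded by $\norm u_*$, so we may assume that it is zero.

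On the closure of $C^\infty(X)$ in $\B$, both $K(\eps,\cdot)$ and $M(\eps,\cdot)$ are continuous seminorms, the latter by \eqref{eq:basic}. Lemma~\ref{lem:reg} and Proposition~\ref{prop:scale} therefore give $K(\eps_j,u)\le CM(\eps_j,u)$. It remains to prove
\begin{equation}\label{eq:sum}
\Bigl(\sum_{j\ge0}\bigl(2^{nj}M(\eps_j,u)\bigr)^N\Bigr)^{1/N}\le3^n\norm u_* .
\end{equation}

For $j$ in a finite set, choose smooth $v_{1j},\dots,v_{nj}$ with $J(\eps_j,v_{ij})\le1$ and
\[
c_j:=2^{nj}\int u\,dd^cv_{1j}\wedge\dots\wedge dd^cv_{nj}\ge0 .
\]
Take independent uniform random signs $\varsigma_{ij}$ for $1\le i<n$, and put $\varsigma_{nj}=\prod_{i<n}\varsigma_{ij}$. Define $v_i=\sum_j\varsigma_{ij}c_j2^jv_{ij}$. We have
\[
2^{nk}K(\eps_k,2^jv_{ij})\le2^{nk+j}\min(\eps_j,\eps_k)\le2^{-\abs{j-k}},
\]
so $\norm{v_i}_\V\le3\norm c_{\ell^N}$ for every choice of signs. The expectation of $\prod_i\varsigma_{ij_i}$ is $1$ if all the $j_i$ are equal, and $0$ otherwise. Therefore
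\[
\sum_jc_j^N=\mathbf E\int u\,dd^cv_1\wedge\dots\wedge dd^cv_n\le3^n\norm c_{\ell^N}^n\norm u_* .
\]
Thus $\norm c_{\ell^N}\le3^n\norm u_*$. Taking the supremum over all choices proves \eqref{eq:sum}.
\end{proof}

\subsection{Existence of a largest class}

For smooth $u,w$ and smooth $\tau\in\K$ we have
\begin{equation}\label{eq:KJ}
\Bigl|\int u\,dd^cw\wedge\omega_\tau^{n-1}\Bigr|\le CK(\eps,u)J(\eps,w).
\end{equation}
To see this, split $u$ into two smooth terms as in the proof of Proposition~\ref{prop:ext}. Then expand $\omega_\tau^{n-1}$ and use \eqref{eq:basic} and symmetry.

\begin{theorem}\label{thm:largest}
If $n=1$, then $\V=W^{1,2}(X)$, and $\V$ contains every regular space. If $n\ge2$, then $W^{2,q}(X)$ with $q=n+\frac12$ is regular, and no admissible space contains both it and $\V$.
\end{theorem}

\begin{proof}
Let $n=1$ and let $Y$ be regular. For smooth $u$ we have $\int du\wedge d^cu\le C_Y\norm u_Y^2$, and the mean of $u$ is bounded by $C_Y\norm u_Y$. By density $Y\subset W^{1,2}$. In particular $\V\subset W^{1,2}$. Cauchy--Schwarz now gives $\norm u_*\le C\norm u_{W^{1,2}}$, so $W^{1,2}\subset\V$ by Theorem~\ref{thm:max}.

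Let $n\ge2$. The space $W^{2,q}$ embeds in $C^0$, so it is regular by H\"older's inequality. By Corollary~\ref{cor:max} and the closed graph theorem, it suffices to show that $\norm u_\V/\norm u_{W^{2,q}}$ is unbounded on smooth functions.

Use a coordinate chart $(z',z_n)$ containing $Q=\{\abs{z'}\le1,\ \abs{z_n}\le1\}$. Let $\chi$ be a cutoff equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. For small $\delta>0$ put
\[
u=\chi(\abs{z'}/\delta)\,\chi(\abs{z_n})\cos(\operatorname{Re}z_n/\delta).
\]
Then $\norm u_{W^{2,q}}\le C\delta^{-2+(2n-2)/q}$ and $J(\delta^2,u)\le C\delta^{-2}$.

Fix a small $\eta>0$, put $h=\eta\log(\abs{z'}^2+\delta^2)$, and let $\zeta$ be a cutoff in the chart equal to $1$ on $Q$. Completing the square in $dh$ gives
\[
dd^c(\zeta^2e^h)\ge\zeta^2e^h\,dd^ch-C\omega .
\]
So $\tau=C'^{-1}\zeta^2e^h-1$ lies in $\K$ for a large $C'$ independent of $\delta$. On the support of $u$ we have $\omega_\tau\ge c\,\delta^{2\eta-2}dd^c\abs{z'}^2$, where $c>0$ denotes constants independent of $\delta$. Hence
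\[
\int du\wedge d^cu\wedge\omega_\tau^{n-1}\ge c\,\delta^{(2\eta-2)(n-1)}\int\Bigl|\frac{\partial u}{\partial z_n}\Bigr|^2\omega^n\ge c\,\delta^{2\eta(n-1)-2}.
\]
By \eqref{eq:KJ} and \eqref{eq:interp}, $\norm u_\V\ge c\,\delta^{2\eta(n-1)-2n/N}$. Therefore
\[
\norm u_\V/\norm u_{W^{2,q}}\ge c\,\delta^{\,2\eta(n-1)+2/N-(2n-2)/q}.
\]
Since $n\ge2$ and $q<N$, the exponent is negative for small $\eta$.
\end{proof}

\section{Extremal metrics}\label{sec:ke}

Let $D$ be a simple normal crossing divisor such that $L=K_X+D$ is ample. A metric $h$ on $L$ defines the measure $\mu_h=(\sqrt{-1})^{n^2}s\wedge\bar s/\norm s^2$ on $U$, where $s$ is a local generator of $K_U$.

By Kobayashi's theorem \cite{Ko}, there is a metric $h_\KE$ whose curvature is a complete K\"ahler--Einstein metric on $U$, with $c_1(h_\KE)^n=\mu_{h_\KE}=:\mu_\KE$. Its weight is $-2\ell+O(1)$, with $\ell$ as in section~\ref{sec:examples}. By Proposition~\ref{prop:ex} it is a $\V$-metric of finite energy.

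Fix rational sections $s_0,\dots,s_n$ of $L$ whose divisors meet properly. For a $\V$-metric $h$ set
\[
S(h)=-\frac1N\int_X[\bar L,s_0]\cup\dots\cup[\bar L,s_n]+\int_U\mu_h\in\mathbf R\cup\{+\infty\}.
\]
For $n=1$ this is, up to normalization, the Liouville functional of \cite[Thm.~6.1]{A}. The convexity argument below is the known variational principle for such pairs \cite{BG}; Theorem~\ref{thm:cup} lets us state it for the cup power.

\begin{corollary}
Let $h=h_\KE e^{-u}$ be a $\V$-metric, assumed semipositive if $n\ge2$. Then
\[
S(h)-S(h_\KE)\ge\int_U(e^u-1-u)\,\mu_\KE .
\]
Thus $h_\KE$ is the unique minimizer of $S$ among these metrics.
\end{corollary}

\begin{proof}
In passing from a smooth metric $h_1$ to a smooth metric $h_2=h_1e^{-v}$, the first term of $S$ changes by
\[
-\frac1N\sum_{i=0}^n\int v\,c_1(h_1)^i\wedge c_1(h_2)^{n-i}\ge-\int v\,c_1(h_1)^n .
\]
The inequality follows from Stokes' theorem if $n=1$, or if both metrics are semipositive.

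Let $h_1\to h_\KE$ as in Lemma~\ref{lem:approx}(b). Let $h_2\to h$ in the same way if $n\ge2$, and by density if $n=1$. The measures $c_1(h_1)^n$ converge weakly to $\mu_\KE$, by continuity of the Monge--Amp\`ere operator along decreasing sequences of finite energy \cite{GZ}. By \eqref{eq:mixed} and lower semicontinuity, these measures and their limit are uniformly bounded functionals on $\B$. Since $v\to u$ in $\B$, the right side tends to $-\int u\,\mu_\KE$. The second term of $S$ contributes $\int(e^u-1)\mu_\KE$.
\end{proof}

\end{document}
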